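\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\ext}{ex}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp exponents for feedback arc sets]{Sharp exponents for feedback arc sets in digraphs with a forbidden subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an oriented graph $G$ with $m$ edges, let $\beta(G)$ be the least number of edges whose removal destroys all directed cycles. Fox, Himwich and Mani showed that if $G$ avoids a fixed bipartite digraph $B$, then $\beta(G)\le m/2-\Omega(m^{3/4+\eps})$, with $\eps$ of order $1/e(B)$. We prove that one can take $\eps=1/(8s-4)$ whenever the degrees in one part of $B$ are at most $s$. This is optimal for every $s$, already for an orientation of $K_{s,s}$. We also show that $\eps$ can be bounded below in terms of the degeneracy of $B$ alone, and that the optimal $\eps$ can differ between two orientations of the same graph.

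For even $r\ge4$, we prove that forbidding any one orientation of $C_r$ gives $\beta(G)\le m/2-\Omega(m^{(r+1)/(r+2)})$. This confirms a conjecture of Fox, Himwich and Mani on digraphs without short directed cycles. An explicit construction shows that the exponent in their conjecture is optimal for every even $r$, without assuming the girth conjecture.
\end{abstract}

\maketitle

\section{Introduction}

All digraphs in this paper are \emph{oriented}: each is obtained by directing the edges of a simple graph. We write $\overline{G}$ for the graph underlying $G$, and $d(v)$ for the degree of $v$ in $\overline G$. A digraph is \emph{$B$-free} if it has no subgraph isomorphic to $B$.

\begin{defn}
A \emph{feedback arc set} of a digraph $G$ is a set of edges meeting every directed cycle, and $\beta(G)$ is the least size of such a set. If $G$ has $m$ edges, its \emph{directed surplus} is $\pi(G)=m/2-\beta(G)$.
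\end{defn}

A theorem of Berger and Shor~\cite{BS97} implies that $\pi(G)=\Omega(m^{3/4})$ for every digraph, and random orientations of complete bipartite graphs show that nothing better holds in general. Fox, Himwich and Mani~\cite{FHM} showed that the exponent increases once a bipartite digraph is forbidden.

\begin{thm}[{\cite[Theorem 1.3]{FHM}}]\label{t:fhm}
For every bipartite digraph $B$ there are $c,\eps>0$ such that all $B$-free digraphs $G$ with $m$ edges satisfy $\beta(G)\le m/2-cm^{3/4+\eps}$.
\end{thm}

Let $\eps(B)$ be the supremum of the values of $\eps$ for which this holds with some $c>0$. The proof in~\cite{FHM} gives $\eps(B)\ge 1/(16t-12)$, where $t\ge e(B)$ is an exponent coming from an approximate form of Sidorenko's conjecture. Much more is known if \emph{every} orientation of a graph $F$ is forbidden. If $\ext(n,F)=\Theta(n^{2-1/u})$, then by \cite[Theorems 1.4 and 1.5]{FHM} the least surplus of a digraph with $\overline G$ being $F$-free has order
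\begin{equation}\label{e:undirected}
m^{\frac34+\frac1{8u-4}}.
\end{equation}
That argument relies on $G$ being sparse, whereas a $B$-free digraph can have quadratically many edges. We show that in the two classical cases of the bipartite Tur\'an problem, forbidding a single orientation nevertheless gives the same bound. We also show that this fails in general.

\subsection*{Forbidden subgraphs}
F\"uredi~\cite{Fu91} and Alon, Krivelevich and Sudakov~\cite{AKS03} proved that $\ext(n,F)=O(n^{2-1/s})$ if the degrees in one part of the bipartite graph $F$ are at most $s$. Our main theorem is the counterpart of this result for feedback arc sets.

\begin{thm}\label{t:main}
Let $s\ge1$, and let $B$ be a bipartite digraph in which every vertex of one part has degree at most $s$. There is $c=c(B,s)>0$ such that every $B$-free digraph $G$ with $m$ edges satisfies
$$\beta(G)\le \frac m2-c\,m^{\frac34+\frac1{8s-4}}.$$
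\end{thm}

Since one can take $s\le e(B)$, this improves the exponent from~\cite{FHM} for every $B$ with at least two edges. If $s\ge2$ and $\overline B$ contains $K_{s,t}$ for some $t>(s-1)!$, then the bound is tight up to the value of $c$. This follows from~\eqref{e:undirected} and the norm graphs of Alon, R\'onyai and Szab\'o~\cite{ARS99}.

In fact the exponent is attained by much smaller digraphs. Let $K_{s,s}\setminus K_{a,b}$ be obtained from $K_{s,s}$ by removing the edges of a copy of $K_{a,b}$.

\begin{thm}\label{t:mainlb}
Let $s\ge2$ and $0\le\ell\le s-2$. There are an orientation $B_{s,\ell}$ of $K_{s,s}\setminus K_{\ell,s-2-\ell}$ and $B_{s,\ell}$-free digraphs $G$ with arbitrarily many edges $m$ such that
$$\beta(G)\ge \frac m2-O_s\big(m^{\frac34+\frac1{8s-4}}\log m\big).$$
Consequently $\eps(B_{s,\ell})=1/(8s-4)$.
\end{thm}

The case $\ell=0$ determines $\eps(B)$ for an orientation of $K_{s,s}$, with no need to know $\ext(n,K_{s,s})$. In view of Theorem~\ref{t:main}, it is natural to guess that $\ext(n,\overline B)=O(n^{2-1/u})$ always implies $\eps(B)\ge 1/(8u-4)$. The case $\ell=s/2-1$ disproves this.

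\begin{cor}\label{c:orient}
For $k\ge3$, the graph $F_k=K_{2k-2,2k-2}\setminus K_{k-2,k-2}$ satisfies $\ext(n,F_k)=O(n^{2-1/k})$ and has orientations $B$ and $B'$ with
$$\eps(B)=\frac1{16k-20}<\frac1{8k-4}\le\eps(B').$$
\end{cor}

The bound on $\ext(n,F_k)$ is due to F\"uredi and West~\cite{FW01}. The smallest example is $K_{4,4}$ minus an edge.

Although $\overline B$ does not determine $\eps(B)$, it does so up to a polynomial. The \emph{degeneracy} of $B$ is the largest minimum degree of a subgraph of $\overline B$.

\begin{thm}\label{t:degen}
Let $B$ be a bipartite digraph of degeneracy $k\ge1$. There is $c=c(B)>0$ such that every $B$-free digraph $G$ with $m$ edges satisfies
$$\beta(G)\le\frac m2-c\,m^{\frac34+\frac1{32(k+1)^2}}.$$
On the other hand, $\eps(B)\le 1/(4k-4)$ if $k\ge2$.
\end{thm}

We have not been able to close the gap between $k^{-2}$ and $k^{-1}$ here; see Remark~\ref{r:gap}.

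\subsection*{Short cycles}
A digraph is \emph{$r$-free} if all of its directed cycles are longer than $r$. Fox, Himwich and Mani conjectured~\cite[Conjecture 5.4]{FHM} that $r$-free digraphs satisfy $\pi(G)=\Omega_r(m^{(r+1)/(r+2)})$ for even $r\ge4$. They proved this when $\overline G$ has no cycle of length $r$. Apart from their work, the closest result we know of is due to Amini, Griffiths and Huc~\cite{AGH11}. Their theorems imply that $\pi(G)=\Omega(m^2/n^2)$ for $n$-vertex digraphs with no directed $4$-cycle or with no directed $6$-cycle. Together with the Berger--Shor bound, this gives the exponent $4/5$ in both cases. We prove the conjecture under a weaker hypothesis.

\begin{thm}\label{t:cycle}
Let $r\ge4$ be even and let $B$ be any orientation of $C_r$. There is $c=c(r)>0$ such that every $B$-free digraph $G$ with $m$ edges satisfies
$$\beta(G)\le\frac m2-c\,m^{\frac{r+1}{r+2}}.$$
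\end{thm}

It was noted in~\cite{FHM} that the conjectured bound is tight provided there are graphs of girth greater than $r$ with $\Omega(n^{1+2/r})$ edges. Such graphs are classical for $r\in\{4,6,10\}$ (see~\cite{Be66}). We show that the exponent is optimal for all even $r$ without using them. Call an oriented cycle \emph{balanced} if exactly half of its edges point each way around it.

\begin{thm}\label{t:cyclelb}
For every even $r\ge4$ there are bipartite digraphs $G$ with arbitrarily many edges $m$ in which every cycle of length at most $r$ is balanced, and
$$\beta(G)\ge\frac m2-O_r\big(m^{\frac{r+1}{r+2}}\log m\big).$$
\end{thm}

These digraphs are $(r+1)$-free. So for even $r\ge4$, the optimal exponent of the surplus is $(r+1)/(r+2)$ for $r$-free digraphs, for $(r+1)$-free digraphs, and for digraphs avoiding any one unbalanced orientation of $C_r$. We do not know whether the logarithms in Theorems~\ref{t:mainlb} and~\ref{t:cyclelb} can always be removed.

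All of our upper bounds on $\beta(G)$ start from Lemma~\ref{l:spectral}. It finds, inside any digraph of small surplus, a subgraph of large minimum degree whose orientation is spectrally quasirandom. We then embed $B$ in that subgraph.

\section{Preliminaries}

The \emph{skew adjacency matrix} $A$ of a digraph has $A_{uv}=1$ if $u\to v$, $A_{uv}=-1$ if $v\to u$, and $A_{uv}=0$ otherwise. We write $\overline A$ for the adjacency matrix of the underlying graph, $D$ for the diagonal matrix of degrees, and $\|\cdot\|$ for the operator norm. A digraph is acyclic exactly when some ordering of its vertices makes all edges point forward. Hence
\begin{equation}\label{e:order}
2\pi(G)=\max_{<}\sum_{u<v}A_{uv},
\end{equation}
where the maximum is over linear orderings of $V(G)$.

Both parts of the next lemma are known. For (a) see \cite[Lemma 2.6]{FHM}. Part (b) is the dyadic argument used for Paley tournaments in \cite[Section 9.1]{AS}.

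\begin{lemma}\label{l:basic}
Let $G$ be a digraph on $n$ vertices.
\begin{enumerate}
\item[(a)] If $U,U'\subset V(G)$ are disjoint, then $|\one_U^TA\one_{U'}|\le2\pi(G)$.
\item[(b)] $\pi(G)\le\frac14\|A\|\,n\lceil\log_2n\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Order each of $U$, $U'$ and the set of remaining vertices at random. Put $U$ before $U'$, and put the remaining vertices first or last with equal probability. The sum in~\eqref{e:order} has expectation $\one_U^TA\one_{U'}$. Exchanging $U$ and $U'$ gives the other sign.

(b) Given an ordering, split it into two intervals of nearly equal length and recurse. After $\lceil\log_2n\rceil$ rounds, each pair of vertices has been separated exactly once. A split into $U,U'$ contributes at most $\|A\|\sqrt{|U||U'|}\le\|A\|(|U|+|U'|)/2$ to the sum in~\eqref{e:order}. So each round contributes at most $\|A\|n/2$.
\end{proof}

We use Grothendieck's inequality in its factorization form; see \cite[Section 2]{Pi12} or~\cite{Tr09}.

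\begin{thm}[Grothendieck]\label{t:groth}
Let $M$ be a real $X\times Y$ matrix, and let $\Lambda$ be the maximum of $f^TMg$ over $f\in\{\pm1\}^X$ and $g\in\{\pm1\}^Y$. There are probability vectors $\alpha$ on $X$ and $\alpha'$ on $Y$ such that for all real vectors $f,g$,
$$|f^TMg|\le2\Lambda\Big(\sum_{x}\alpha(x)f(x)^2\Big)^{1/2}\Big(\sum_y\alpha'(y)g(y)^2\Big)^{1/2}.$$
\end{thm}

The idea of converting small discrepancy into an eigenvalue bound by deleting vertices appears in~\cite{ACHKRS,Tr09}, and recently for MaxCut in~\cite{JTY}. The following version also controls the minimum degree, which is what produces sharp exponents.

\begin{lemma}\label{l:spectral}
Let $G$ be a digraph with $m\ge1$ edges, and put $\delta=256\pi(G)/m$. Then $G$ has a nonempty bipartite subgraph $H$ whose degrees and matrices satisfy
$$d(v)\ge\delta^{-2}\ \text{ for all }v\in V(H),\qquad \|D^{-1/2}AD^{-1/2}\|\le\delta.$$
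In particular, $|V(H)|\le2e(H)\delta^2\le2m\delta^2$.
\end{lemma}

\begin{proof}
Choose a partition $V(G)=X\sqcup Y$ with at least $m/2$ crossing edges. Let $H_0$ consist of these edges, and let $d_0$ denote degrees in $H_0$. Let $M$ be the $X\times Y$ block of the skew adjacency matrix, and define $\Lambda$ as in Theorem~\ref{t:groth}. Splitting $f$ and $g$ according to sign, Lemma~\ref{l:basic}(a) gives $0<\Lambda\le8\pi(G)$.

A sum $\Sigma$ of $d$ independent random signs has $\mathbb E\Sigma^2=d$ and $\mathbb E\Sigma^4\le3d^2$, so $\mathbb E|\Sigma|\ge\sqrt d/2$ by H\"older's inequality. Taking $g$ at random and $f$ to be the sign of $Mg$, we get $\sum_{x\in X}\sqrt{d_0(x)}\le2\Lambda$. The same holds for $Y$. Define
$$w(x)=2\Lambda\alpha(x)+\sqrt{d_0(x)}\quad(x\in X),\qquad w(y)=2\Lambda\alpha'(y)+\sqrt{d_0(y)}\quad(y\in Y).$$
Then $\sum_vw(v)\le8\Lambda\le\delta m/4$.

Starting from $H_0$, repeatedly delete a vertex $v$ whose current degree is at most $w(v)/\delta$. At most $m/4$ edges are lost, so a nonempty subgraph $H$ remains. Its degrees satisfy $\delta d(v)>w(v)\ge\sqrt{d(v)}$, and so $d(v)>\delta^{-2}$. For $f,g$ supported on the two parts of $H$, Theorem~\ref{t:groth} and the inequality $w\le\delta d$ give
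$$|f^TMg|\le\delta\,\|D^{1/2}f\|_2\|D^{1/2}g\|_2.$$
The matrix $D^{-1/2}AD^{-1/2}$ consists of one off-diagonal block and its negative transpose, so its norm is at most $\delta$.
\end{proof}

Whenever we prove an upper bound on $\beta(G)$, we assume $m\ge1$ and take $\delta$ and $H$ from Lemma~\ref{l:spectral}. We write $V=V(H)$ and $n=|V|$, and $d,A,\overline A,D$ refer to $H$.

It is convenient to reweight $H$ so that it becomes regular. Put
$$p=\frac1{2m\delta^4},\qquad \nu(v)=\frac{d(v)}{2e(H)},\qquad W(x,y)=\frac{2e(H)\,p}{d(x)d(y)}\,\overline A_{xy}.$$
Let $\widetilde W(x,y)=W(x,y)A_{xy}$ and $W^\pm=(W\pm\widetilde W)/2$. Thus $W^+(x,y)>0$ exactly when $x\to y$, and $W^-(x,y)>0$ exactly when $y\to x$. Integrals are taken with respect to the probability measure $\nu$ or its powers. Lemma~\ref{l:spectral} gives the following properties.
\begin{enumerate}
\item[(W1)] $W$ is symmetric, $0\le W\le1$, and $\int W(x,y)\,dy=p$ for all $x$. In particular $p\le1$.
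\item[(W2)] $\nu(y)W(x,y)\le p/d(x)\le p\delta^2$ and $\nu(y)\le n/(2e(H))\le\delta^2$ for all $x,y$.
\item[(W3)] The operator $f\mapsto\int\widetilde W(\cdot,y)f(y)\,dy$ equals $pD^{-1}A$, and so has norm at most $p\delta$ on $L^2(\nu)$.
\end{enumerate}
Substituting the definitions of $p$ and $\delta$ shows that, for fixed $u\ge1$,
\begin{equation}\label{e:convert}
\delta^2=\Omega(p^{u-1})\quad\Longrightarrow\quad\delta=\Omega\big(m^{-\frac{u-1}{4u-2}}\big)\quad\Longrightarrow\quad\pi(G)=\Omega\big(m^{\frac34+\frac1{8u-4}}\big).
\end{equation}

For $\bx\in V^j$ and $\sigma\in\{+,-\}^j$, say that $y$ has \emph{pattern} $\sigma$ to $\bx$ if $W^{\sigma_i}(x_i,y)>0$ for all $i$. For $g:V\to[0,1]$, define
$$N^g(\bx)=\int g(y)\prod_{i=1}^jW(x_i,y)\,dy,\qquad N^g_\sigma(\bx)=\int g(y)\prod_{i=1}^jW^{\sigma_i}(x_i,y)\,dy,$$
and let $E^g(\bx)=\sum_\sigma|N^g_\sigma(\bx)-2^{-j}N^g(\bx)|$. We omit $g$ when $g\equiv1$. The next lemma says that most common neighborhoods split evenly among the patterns.

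\begin{lemma}\label{l:split}
For $j\ge1$ and $g:V\to[0,1]$, we have $\|E^g\|_{L^2(\nu^j)}\le2^j\delta p^{(j+1)/2}$.
\end{lemma}

\begin{proof}
Expanding $W^\pm$ expresses $N^g_\sigma-2^{-j}N^g$ as a combination, with coefficients $\pm2^{-j}$, of the functions
$$N_I(\bx)=\int g(y)\prod_{i\in I}\widetilde W(x_i,y)\prod_{i\notin I}W(x_i,y)\,dy\qquad(\emptyset\ne I\subset[j]).$$
Fix $i_0\in I$ and apply (W3) in the variable $x_{i_0}$. Since $|\widetilde W|=W\le1$, this gives
$$\int N_I(\bx)^2\,dx_{i_0}\le p^2\delta^2\int\prod_{i\ne i_0}W(x_i,y)\,dy.$$
Integrating over the other variables, (W1) gives $\|N_I\|_2^2\le\delta^2p^{j+1}$. The lemma follows from the triangle inequality.
\end{proof}

\section{Digraphs with a forbidden bipartite subgraph}

\subsection{Upper bound}
As in the dependent random choice argument of~\cite{AKS03}, we look for one part of $B$ in the neighborhood of a random vertex. Lemma~\ref{l:split} supplies the directions of the edges.

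\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $h=\max(|V(B)|,s)$ and $\eta=\delta p^{-(s-1)/2}$. By~\eqref{e:convert}, it is enough to find a copy of $B$ in $H$ when $\eta$ is sufficiently small in terms of $h$.

Call $\bx\in V^s$ \emph{bad} if, for some $\sigma$, fewer than $h$ vertices have pattern $\sigma$ to $\bx$. For this $\sigma$, (W1) and (W2) give $N_\sigma(\bx)\le hp\delta^2$. So every bad $\bx$ satisfies
$$N(\bx)\le2^s\big(hp\delta^2+E(\bx)\big).$$

Choose $y$ according to $\nu$. Then choose $x_1,\dots,x_h$ independently, each equal to $x$ with probability $\nu(x)W(x,y)/p$. For any $s$ distinct indices, the corresponding tuple has density $p^{-s}N(\bx)$ with respect to $\nu^s$. By Lemma~\ref{l:split}, it is bad with probability at most
$$2^sp^{-s}\big(hp\delta^2+2^s\delta p^{(s+1)/2}\big)=2^sh\eta^2+4^s\eta.$$
By (W2), two given vertices $x_i,x_j$ coincide with probability at most $\delta^2\le\eta^2$. So if $\eta$ is small enough, there are distinct $x_1,\dots,x_h$ such that no $s$-tuple of distinct vertices among them is bad.

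Let $B_2$ be the part of $B$ with degrees at most $s$, and map the other part injectively into $\{x_1,\dots,x_h\}$. Now embed the vertices $v\in B_2$ one at a time. Extend the images of the neighbors of $v$ to an $s$-tuple of distinct vertices $x_i$, and choose a pattern agreeing with the directions of the edges at $v$. At least $h$ vertices have this pattern, so one of them is not yet an image. Mapping $v$ to it and continuing produces a copy of $B$.
\end{proof}

\subsection{Lower bound}
Start with vertices $x_1,\dots,x_s,y_1,\dots,y_s$. Put in the edges $y_i\to x_i$ for $i\le s-2$, and the edges $x_i\to y_j$ for all other pairs $(i,j)$. Let $B_{s,\ell}$ be obtained by deleting the edges $x_iy_j$ with $i\le\ell<j\le s-2$. This digraph is connected.

\begin{proof}[Proof of Theorem~\ref{t:mainlb}]
Let $q$ be an odd prime, and let $X$ and $Y$ be two copies of $\F_q^s\setminus\{0\}$. Define $G$ on $X\sqcup Y$ as follows: for $x\in X$ and $y\in Y$, put $x\to y$ if $x\cdot y=1$, and $y\to x$ if $x\cdot y=-1$. There are $m=2q^{s-1}(q^s-1)$ edges.

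Let $M$ be the $X\times Y$ block of the skew adjacency matrix, and consider the entry $(MM^T)_{xx'}$. If $x,x'$ are linearly independent, then $(x\cdot y,x'\cdot y)$ is equidistributed as $y$ ranges over $\F_q^s$, so the entry is zero. If $x'=cx$, the entry is $\pm2q^{s-1}$ for $c=\pm1$ and zero otherwise. Hence $\|M\|^2\le4q^{s-1}$, and Lemma~\ref{l:basic}(b) gives
$$\pi(G)=O_s\big(q^{(3s-1)/2}\log q\big)=O_s\big(m^{\frac34+\frac1{8s-4}}\log m\big).$$

Suppose that $G$ contains $B_{s,\ell}$, and identify the vertices of the copy with vectors. By connectivity, the $x_i$ lie in one of $X,Y$ and the $y_j$ in the other. Negate all the $y_j$ if they lie in $X$. Then for every edge $x_iy_j$,
$$x_i\cdot y_j=\begin{cases}-1&\text{if }i=j\le s-2,\\ 1&\text{otherwise.}\end{cases}$$

The $s-\ell$ vectors $x_{\ell+1},\dots,x_s$ are linearly independent. Indeed, suppose $\sum_{i>\ell}c_ix_i=0$. Pairing with $y_s$ gives $\sum c_i=0$. Pairing with $y_j$ then gives $c_j=0$ for $\ell<j\le s-2$. What remains is $c_s(x_s-x_{s-1})=0$, and $x_s\ne x_{s-1}$.

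The $\ell+1$ vectors $y_j-y_s$ with $j\in\{1,\dots,\ell,s-1\}$ are also independent. Indeed, pairing a linear relation with $x_i$ for $i\le\ell$ shows that its $i$th coefficient vanishes, and $y_{s-1}\ne y_s$.

Every vector of the first family is orthogonal to every vector of the second. This is impossible in $\F_q^s$, since $(s-\ell)+(\ell+1)>s$. So $G$ is $B_{s,\ell}$-free. The value of $\eps(B_{s,\ell})$ now follows from Theorem~\ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:orient}]
F\"uredi and West~\cite{FW01} proved that $\ext(n,K_{s,s}\setminus K_{s-k,s-k})=O(n^{2-1/k})$, which includes the bound for $F_k$. Take $B=B_{2k-2,k-2}$, so that $\eps(B)=1/(16k-20)$ by Theorem~\ref{t:mainlb}.

Let $B'$ have all edges directed from one part of $F_k$ to the other, and let $G$ be $B'$-free. At least half of the edges of $H$ go in the same direction between its parts. These edges contain no $F_k$, because $F_k$ is connected and has an automorphism exchanging its parts. Hence $\delta^{-2}\le2e(H)/n=O(n^{1-1/k})$. As $n\le2m\delta^2=1/(p\delta^2)$, this gives $\delta^2=\Omega(p^{k-1})$, and~\eqref{e:convert} completes the proof.
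\end{proof}

\section{Forbidding degenerate subgraphs}

We combine Lemma~\ref{l:split} with a weighted form of the two-sided dependent random choice of Alon, Krivelevich and Sudakov~\cite{AKS03}. Tuples with a missing pattern cannot be eliminated altogether. We therefore avoid them during a greedy embedding, by a method familiar from~\cite{FS11}.

\begin{proof}[Proof of Theorem~\ref{t:degen}]
Let $B$ have parts $B_1,B_2$ and $h$ vertices. Put
$$\kappa=\frac1{2^{k+2}h},\qquad\gamma=\frac{\kappa}{(2k+3)^2},\qquad\theta=\gamma p^{4k}.$$
We will find a copy of $B$ under the assumption $\delta^2\le4^{-2k-1}\gamma^{2k+2}p^{4k(k+2)}$, which can be rewritten as
\begin{equation}\label{e:small}
4^{2k+1}\delta^2\theta^{-2}\le(\gamma\theta)^k.
\end{equation}
This proves the first assertion by~\eqref{e:convert} with $u=4k(k+2)+1$, since then $8u-4\le32(k+1)^2$. Note that~\eqref{e:small} implies $\delta^2\le\kappa\theta\le1$.

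\smallskip\noindent\emph{Choosing two measures.}
For $\ba,\bb\in V^{2k}$, define
$$g_1(x)=\prod_lW(x,b_l),\qquad g_2(y)=\prod_lW(a_l,y),\qquad\Phi(\ba,\bb)=\prod_{l,l'}W(a_l,b_{l'}).$$
Let $\mu_i=g_i\nu$ for $i=1,2$, so that $\mu_i\le\nu$. For $0\le j\le k$, call $\bx\in V^j$ \emph{$i$-poor} if $N^{g_{3-i}}(\bx)<\theta$. Let $P_{i,j}(\ba,\bb)$ be the $\mu_i^j$-measure of the set of $i$-poor $j$-tuples. Here $V^0$ consists of the empty tuple, which has measure $1$.

By Jensen's inequality and (W1), $\int\Phi=\int N(\ba)^{2k}\,d\ba\ge p^{4k^2}$. Since $g_2$ depends only on $\ba$, integrating over $\bb$ first gives
$$\int\Phi P_{1,j}\,d\ba\,d\bb=\int\one\big[N^{g_2}(\bx)<\theta\big]\,N^{g_2}(\bx)^{2k}\,d\ba\,d\bx\le\theta^{2k}.$$
The same bound holds for $P_{2,j}$. So we can fix $\ba,\bb$ such that
$$\sum_{i,j}P_{i,j}\le(2k+2)\theta^{2k}p^{-4k^2}=(2k+2)(\gamma\theta)^k.$$

Call $\bx\in V^j$ \emph{$i$-bad} if $N_\sigma^{g_{3-i}}(\bx)<2^{-k-1}\theta$ for some $\sigma$. If $\bx$ is $i$-bad but not $i$-poor, then $j\ge1$ and $E^{g_{3-i}}(\bx)\ge2^{-k-1}\theta$. By Lemma~\ref{l:split} and Markov's inequality, such tuples have $\nu^j$-measure at most $4^{2k+1}\delta^2\theta^{-2}$. With~\eqref{e:small}, we obtain
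\begin{equation}\label{e:bad}
\mu_i^j\{\bx\in V^j:\bx\text{ is $i$-bad}\}\le(2k+3)(\gamma\theta)^k\qquad(0\le j\le k).
\end{equation}

\smallskip\noindent\emph{Safe tuples.}
For $\bz\in V^l$ with $0\le l\le k$, define
$$\Psi_i(\bz)=\sum_{j=0}^{k-l}(\kappa\theta)^{-j}\,\mu_i^j\{\bx\in V^j:(\bz,\bx)\text{ is $i$-bad}\}.$$
Call $\bz$ \emph{$i$-safe} if $\Psi_i(\bz)<1$. The term $j=0$ shows that an $i$-safe tuple is not $i$-bad. The empty tuple is $i$-safe, because~\eqref{e:bad} bounds its value by $(k+1)(2k+3)(\gamma/\kappa)^k<1$. If $l<k$, then $\int\Psi_i(\bz,x)\,d\mu_i(x)\le\kappa\theta\,\Psi_i(\bz)$. So for every $i$-safe $\bz$ of length less than $k$,
\begin{equation}\label{e:safe}
\mu_i\{x:(\bz,x)\text{ is not $i$-safe}\}<\kappa\theta.
\end{equation}

\smallskip\noindent\emph{The embedding.}
Order $V(B)$ so that each vertex has at most $k$ earlier neighbors, and embed the vertices in this order. For an unembedded vertex $w$, let $\bz_w$ list the images of its embedded neighbors, in order. We maintain the condition that $\bz_w$ is $i$-safe whenever $w\in B_{3-i}$. This holds at the start.

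Suppose the next vertex is $v\in B_i$. The tuple $\bz_v$ is not $(3-i)$-bad, and $W\le1$. So the vertices having the pattern to $\bz_v$ that $B$ requires form a set of $\mu_i$-measure at least $2^{-k-1}\theta=2h\kappa\theta$. Each later neighbor $w$ of $v$ currently has fewer than $k$ embedded neighbors. By~\eqref{e:safe}, keeping $\bz_w$ safe excludes a set of measure less than $\kappa\theta$. By (W2), each vertex already used has measure at most $\delta^2\le\kappa\theta$. In total we exclude measure less than $2h\kappa\theta$, so $v$ can be embedded. This produces a copy of $B$.

\smallskip\noindent\emph{The upper bound on $\eps(B)$.}
Let $k\ge2$, and let $F\subset\overline B$ have minimum degree $k$. Then $(v(F)-2)/(e(F)-1)\le2/k$. So the standard deletion argument in a random graph gives $F$-free graphs with $n'$ vertices and $m=\Omega(n'^{\,2-2/k})$ edges, for arbitrarily large $n'$. Orient such a graph at random. Hoeffding's inequality and a union bound over all orderings in~\eqref{e:order} show that some orientation has surplus
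$$O\big(\sqrt{mn'\log n'}\big)=O\big(m^{\frac34+\frac1{4k-4}}\sqrt{\log m}\big).\qedhere$$
\end{proof}

\begin{rem}\label{r:gap}
The square in Theorem~\ref{t:degen} arises in~\eqref{e:small}. The measure of the unevenly split tuples has to be compared with $\theta^k$, and $\theta$ is itself $p^{\Theta(k)}$. Whether $\eps(B)=\Theta(1/k)$ for every bipartite $B$ of degeneracy $k$ is left open. The graph $F_k$ has degeneracy $k$, so by Corollary~\ref{c:orient} no general lower bound can exceed $1/(16k-20)$ for $k\ge3$.
\end{rem}

\section{Even cycles and $r$-free digraphs}

\subsection{Upper bound}
We count closed walks with prescribed edge directions and then discard those that repeat a vertex. For undirected graphs, comparisons of this kind between degenerate and arbitrary closed walks are due to Janzer~\cite{Ja23}, and degree weights were used by Kim, Lee, Liu and Tran~\cite{KLLT}. Let $\|\cdot\|_r$ denote the $\ell_r$ norm of the singular values of a matrix. We use H\"older's inequality in the form $|\Tr(M_1\cdots M_r)|\le\prod_i\|M_i\|_r$.

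\begin{proof}[Proof of Theorem~\ref{t:cycle}]
Put
$$S=D^{-1/2}\overline AD^{-1/2},\qquad T=D^{-1/2}AD^{-1/2},\qquad Z=\Tr S^r=\|S\|_r^r,\qquad\eta=\delta n^{1/r}.$$
We show that $H$ contains $B$ if $\eta$ is sufficiently small in terms of $r$. This is enough: it gives $\Omega_r(1)\le\eta^r\le2m\delta^{r+2}$ when $G$ is $B$-free, and so $\pi(G)=\delta m/256=\Omega_r(m^{(r+1)/(r+2)})$.

The matrix $S$ has eigenvalue $1$, so $Z\ge1$. By Lemma~\ref{l:spectral}, $\|T\|_r\le\eta\le\eta\|S\|_r$. Give each closed walk $v_1,\dots,v_r$ in $\overline H$ the weight $\prod_i1/d(v_i)$. Let $\sigma_1,\dots,\sigma_r\in\{\pm1\}$ record the directions of the edges around $B$. The closed walks whose edges have these directions have total weight
\begin{equation}\label{e:walks}
2^{-r}\Tr\prod_{i=1}^r(S+\sigma_iT)\ge2^{-r}\Big(Z-\sum_{j=1}^r\binom rj\eta^jZ\Big)=2^{-r}\big(2-(1+\eta)^r\big)Z.
\end{equation}

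Next we bound the weight of the closed walks with $v_i=v_j$, for fixed $i<j$. Since $H$ is bipartite, we may assume that $j-i=l$ is even, with $2\le l\le r-2$. The weight is then $\sum_v(S^l)_{vv}(S^{r-l})_{vv}$. By the spectral theorem, the numbers $(S^{2a})_{vv}$ are the moments of a probability measure on $[0,\infty)$. They are therefore log-convex in $a$, which gives
$$(S^l)_{vv}(S^{r-l})_{vv}\le(S^2)_{vv}(S^{r-2})_{vv}.$$
The minimum degree condition gives $(S^2)_{vv}=\sum_{u\sim v}1/(d(u)d(v))\le\delta^2$. So the weight in question is at most
$$\delta^2\Tr S^{r-2}\le\delta^2n^{2/r}Z^{1-2/r}\le\eta^2Z,$$
where we applied H\"older's inequality to the eigenvalues of $S$.

The closed walks that repeat a vertex thus have weight at most $r^2\eta^2Z$. For small $\eta$ this is less than~\eqref{e:walks}. Hence some walk counted there has distinct vertices, and it forms a copy of $B$.
\end{proof}

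\subsection{Lower bound}
Our construction is a directed relative of the pseudorandom graphs without short odd cycles of Alon~\cite{Al94} and Alon and Kahale~\cite{AK98}. Their generators are sums of two columns of a parity check matrix. We instead take differences between two disjoint halves of the moment curve. We need Weil's bound \cite[Theorem 5.38]{LN}: if $q$ is prime and $f\in\F_q[t]$ has degree $a$ with $1\le a<q$, then $|\sum_te^{2\pi if(t)/q}|\le(a-1)\sqrt q$.

\begin{proof}[Proof of Theorem~\ref{t:cyclelb}]
Let $q>2r$ be prime, and put $\phi(t)=(t,t^2,\dots,t^r)\in\F_q^r$. Let $Q$ be the set of nonzero squares in $\F_q$, and $Q'$ the set of nonsquares. Let $G$ have vertex set $\F_q^r\times\mathbb Z_2$ and edges
$$(v,i)\to(v+\phi(a)-\phi(b),\,i+1)\qquad(a\in Q,\ b\in Q').$$

Consider a closed walk of length $l\le r$ that may traverse edges in either direction. Let its $j$th edge have label $(a_j,b_j)$, and let $J$ be the set of steps taken forward. Then
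$$\sum_{j\in J}\phi(a_j)+\sum_{j\notin J}\phi(b_j)=\sum_{j\in J}\phi(b_j)+\sum_{j\notin J}\phi(a_j).$$
So the two multisets of $l$ field elements appearing here have the same first $l$ power sums. As $l<q$, Newton's identities show that they are equal. The first contains $|J|$ squares and the second contains $l-|J|$, so $|J|=l/2$.

Taking $l=2$ shows that $G$ has no antiparallel edges, and that edges with different labels are never parallel. Thus $G$ is a bipartite oriented graph with $m=q^r(q-1)^2/2$ edges, and all of its cycles of length at most $r$ are balanced.

The characters of $\F_q^r\times\mathbb Z_2$ form an orthogonal eigenbasis of the skew adjacency matrix $A$ of $G$. The eigenvalues are $\pm(\rho_\xi\overline{\rho'_\xi}-\overline{\rho_\xi}\rho'_\xi)$ for $\xi\in\F_q^r$, where
$$\rho_\xi=\sum_{a\in Q}e^{2\pi i\,\xi\cdot\phi(a)/q},\qquad\rho'_\xi=\sum_{b\in Q'}e^{2\pi i\,\xi\cdot\phi(b)/q}.$$
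For $\xi=0$ the eigenvalues vanish. For $\xi\ne0$, each of $\rho_\xi,\rho'_\xi$ has the form $\frac12\sum_{t\ne0}e^{2\pi i\,\xi\cdot\phi(ct^2)/q}$ with $c\ne0$. The polynomial $\xi\cdot\phi(ct^2)$ is nonconstant of degree at most $2r$, so Weil's bound gives $|\rho_\xi|,|\rho'_\xi|\le r\sqrt q$. Hence $\|A\|\le2r^2q$. By Lemma~\ref{l:basic}(b),
$$\pi(G)=O_r(q^{r+1}\log q)=O_r\big(m^{\frac{r+1}{r+2}}\log m\big).\qedhere$$
\end{proof}

\end{document}
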